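\documentclass[11pt]{amsart}
\usepackage[top=1.0in, bottom=1.0in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Short Proof for Sparse Subspace Embeddings]{A Short Proof of the Optimal Embedding Dimension\\ for Sparse Subspace Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oblivious subspace embedding (OSE) is a random $m\times n$ matrix that is likely to preserve, up to a small distortion, the norm of every vector in any fixed $d$-dimensional subspace. Chenakkod, Derezi\'nski, Dong and Rudelson (STOC 2024) proved that sparse sign matrices with $O(\log^4 d)$ non-zeros per column are OSEs as soon as $m\ge(1+\theta)d$, and that $m=O(d/\varepsilon^2)$ rows suffice for distortion $\varepsilon$. Their proof rests on the universality theorem of Brailovskaya and van Handel.

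We give a self-contained proof of about two pages, covering both regimes and all three of their distributions. We show that the sketch nearly preserves the mean square norm of every random vector of low degree. On such vectors it is a near-isometry plus two smaller operators, so the triangle inequality gives both ends of the spectrum. The argument also lowers the sparsity to $O(\log d)$ for two of the distributions and to $O(\log^2 d)$ for the third. Another half page recovers Heidary's recent resolution of the Nelson--Nguyen conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Many randomized algorithms for regression and low-rank approximation begin by replacing a tall matrix with its image under a random map with few rows. What they need from the map is the following property, which goes back to Sarl\'os \cite{sarlos}.

\begin{definition}\label{def:ose}
Let $d\le m\le n$, $\varepsilon>0$ and $0<\delta<1/3$. A random $m\times n$ matrix $\Pi$ is an $(\varepsilon,\delta,d)$-\emph{oblivious subspace embedding} (OSE) if, for each $n\times d$ matrix $U$ with $U^\top U=I$, all singular values of $\Pi U$ lie in $[(1+\varepsilon)^{-1},1+\varepsilon]$ with probability at least $1-\delta$.
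\end{definition}

For a normalized Gaussian matrix, these singular values lie essentially between $1-\sqrt{d/m}$ and $1+\sqrt{d/m}$. Thus $(1+\theta)d$ rows give constant distortion, and $O(d/\varepsilon^2)$ rows give distortion $\varepsilon$. Sparse matrices are much cheaper to apply \cite{cw}, and Nelson and Nguyen \cite{nn} conjectured that $O(\log(d)/\varepsilon)$ non-zeros per column are compatible with $m=O(d/\varepsilon^2)$.

Chenakkod, Derezi\'nski, Dong and Rudelson \cite{cddr} were the first to reach the Gaussian embedding dimension with polylogarithmic sparsity. They place the sketched matrix inside a larger symmetric matrix and compare its spectrum with that of a Gaussian model. The difficulty lies in this comparison, which is the universality theorem of \cite{bvh}. We consider the following question:

\medskip
\emph{Can the Gaussian bounds $1\pm\sqrt{d/m}$ be seen directly for a sparse embedding?}

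\subsection{Main results}

We prove the main theorem of \cite{cddr} from first principles and with better parameters. It concerns three distributions of sparse sign matrices, built from independent entries, independent subcolumns (OSNAP) or independent diagonals; see Definition \ref{def:models}. Throughout, $\nu=1$ for the first two and $\nu=2$ for the third.

\begin{theorem}[Sparse OSEs; informal Theorem \ref{t:main}]\label{t:intro}
For every constant $\theta>0$, each of the three distributions gives an OSE of constant distortion with $m\ge(1+\theta)d$ rows and $s=O(\log^\nu d)$ non-zeros per column on average. Distortion $\varepsilon$ and failure probability $\delta$ are achieved with $m=O(d/\varepsilon^2+s)$ and $s=O(\log^\nu(d/\delta)/\varepsilon^2)$.
\end{theorem}

The corresponding sparsities in \cite{cddr} are $O(\log^4 d)$ and $O(\log^4(d/\delta)/\varepsilon^6)$. When the sparsity is chosen as in Theorem \ref{t:intro}, the term $s$ in the bound on $m$ only reflects that a column has $m$ entries. Remark \ref{r:compare} checks that the formal statement in \cite{cddr} follows from ours. One further estimate gives the conjectured dependence on $\varepsilon$, first proved by Heidary \cite{heidary}.

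\begin{theorem}[Nelson--Nguyen conjecture; informal Theorem \ref{t:nn}]\label{t:intro-nn}
The OSNAP distribution gives an $(\varepsilon,\delta,d)$-OSE with $m=O((d+\log(1/\delta))/\varepsilon^2)$ and $s=O(\log(d/\delta)/\varepsilon)$.
\end{theorem}

\subsection{Overview of techniques}

Let $S$ be the unnormalized embedding matrix, with entries of variance $p$, and write $X=SU$ as a sum of independent matrices $Z_i$. A fixed vector $x$ satisfies $\E|Xx|^2=pm|x|^2$, but a singular vector of $X$ depends on all of the $Z_i$. We work between these extremes, with random vectors of \emph{degree at most $q$}. These are sums of functions that each depend on at most $q$ of the $Z_i$. They suffice because $q/2$ steps of the power method for $X^\top X$ produce only such vectors, and $q=O(\log d)$ steps detect an outlying singular value.

Let $E_i$ denote averaging over $Z_i$, and let $D_i=I-E_i$. Multiplication by $X$ splits as
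\[
X=\sum_i Z_iE_i+\sum_i E_iZ_i+\sum_i D_iZ_iD_i=C+A+B.
\]
Our one substantial estimate says that on low-degree vectors $C$ is nearly $\sqrt{pm}$ times an isometry. It follows by expanding a square and applying Bessel's inequality. The adjoint of $A$ is the operator $C$ associated with $X^\top$, so the same estimate bounds $A$ by about $\sqrt{pd}$. The operator $B$ sees only $q$ summands at a time and is negligible. The triangle inequality now gives $\sqrt{pm}\pm\sqrt{pd}$. Nothing is lost in the coefficient of $\sqrt{pd}$, which is what allows $m=(1+\theta)d$.

\subsection{Related work}

Cohen \cite{cohen} obtained logarithmic sparsity with $m=O(d\log(d)/\varepsilon^2)$. Chenakkod, Derezi\'nski and Dong \cite{cdd1,cdd2} reduced the sparsity in \cite{cddr} by refining the random matrix analysis, and Tikhomirov \cite{tikh} studied the constant-distortion problem by entropy methods. Tropp gave another proof of the universality laws \cite{tropp-univ}, and a Gaussian comparison theorem that yields the lower singular value bound for a complex version of OSNAP \cite{tropp-comp}.

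Two recent papers are closest to ours. Both bound trace moments by regarding a random matrix as a multiplication operator on low-degree functions, and that idea is theirs.

Heidary \cite{heidary} proves Theorem \ref{t:intro-nn} by coupling OSNAP to an independent-entry model, representing each entry by a Jacobi matrix, and expanding the Gram matrix into sixteen types of terms, which are estimated in three bands. His theorem requires $m$ to be a large multiple of $d$ and does not cover independent diagonals. By decomposing $X$ instead of its Gram matrix, we need no coupling, no basis of polynomials and no case analysis.

Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{bknpw} bound the norm of a Gaussian series through creation and annihilation operators. Our treatment of the cross terms in Lemma \ref{l:C} is a non-Gaussian counterpart of their commutation argument and of their Proposition 1.3. For independent sums they appeal to universality, and they announce a direct operator treatment as forthcoming work.

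The other ingredients are older. The orthogonal decomposition we use is that of Hoeffding and Efron--Stein \cite{hoeffding,es}. Splitting an operator into raising, lowering and preserving parts is standard in noncommutative probability \cite{ab,junge}. In the free setting, obtaining both spectral edges by perturbing an isometry appears in Haagerup and Thorbj{\o}rnsen \cite{ht}. Our contribution is the two-sided estimate of Lemma \ref{l:embed} for independent sums, and the short route it gives to the theorem. No result from the literature is used in the proofs.

\section{Preliminaries}

\paragraph{\textit{Notation}} We write $|\cdot|$ for the Euclidean norm of a vector, matrix or three-index array (and for the size of a set), and $\norm{\cdot}$ for the operator norm. Entries of a matrix $M$ are denoted by $M(r,a)$. Its extreme singular values are $s_{\min}(M)$ and $s_{\max}(M)$, and $\kappa(M)$ is their ratio $s_{\max}/s_{\min}$. We fix $d\le m\le n$, a density $p\in(0,1]$, and an $n\times d$ matrix $U$ with $U^\top U=I$.

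\bigskip

\paragraph{\textit{Sparse embedding distributions}} We keep the names used in \cite{cddr}.

\begin{definition}\label{def:models}
In each case, $S=S_1+\dots+S_N$ is a sum of independent $m\times n$ matrices.
\begin{itemize}
\item OSE-IID-ENT ($\nu=1$). There is one summand for each position. It carries a uniform random sign in that position with probability $p$, and is zero otherwise.
\item OSNAP-IND-COL ($\nu=1$). Here $pm$ is an integer dividing $m$, and every column is cut into $pm$ blocks of length $1/p$. There is one summand for each block. It carries a uniform random sign in a uniformly chosen position of that block.
\item OSE-IND-DIAG ($\nu=2$). Here $N=pn$ is an integer, and the summands are copies of $\sum_{r=1}^m w_re_re_{r+\gamma}^\top$, with column indices taken modulo $n$. The shift $\gamma$ is uniform and independent of $w\in\{\pm1\}^m$, which satisfies $\E w=0$ and $\E ww^\top=I$.
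\end{itemize}
\end{definition}

Set $Z_i=S_iU$, $X=SU$ and $X_J=\sum_{i\in J}Z_i$ for $J\subseteq\{1,\dots,N\}$.

\begin{lemma}[Basic Properties]\label{l:basic}
For all three distributions:
\begin{enumerate}
\item[(P1)] the $Z_i$ are independent, centered and finitely valued, with $\norm{Z_i}\le1$;
\item[(P2)] the entries of $X$ are uncorrelated and have variance $p$;
\item[(P3)] $\norm{X_J}\le|J|^{\nu/2}$ for every $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $S_i$ is centered and has at most one non-zero entry, equal to $\pm1$, in each row and each column. This gives (P1), and also (P3) for $\nu=2$. For $\nu=1$, the summands have disjoint supports of size at most one, so
\begin{equation}\label{eq:frob}
\norm{X_J}\le|X_J|\le\Big|\sum_{i\in J}S_i\Big|\le|J|^{1/2}.
\end{equation}
Two distinct entries of one $S_i$ are uncorrelated. Indeed, their product is identically zero unless they lie in different rows of the diagonal model, and in that case $\E w_rw_{r'}=0$ applies. Covariances add over the summands, so the entries of $S$ are uncorrelated with variance $p$. Hence $\E[X(r,a)X(r',b)]=p\,\mathbf 1_{r=r'}(U^\top U)(a,b)$, which is (P2).
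\end{proof}

\bigskip

\paragraph{\textit{Low-degree random vectors}} From now on, a random vector or array is a function of $(Z_1,\dots,Z_N)$. We put $\ip{f,g}=\E[f\cdot g]$ and $\norm{f}_2^2=\E|f|^2$. Let $E_i$ average over $Z_i$ with the other variables held fixed, and let $D_i=I-E_i$. These are commuting orthogonal projections. Therefore
\[
P_J=\prod_{i\in J}D_i\prod_{i\notin J}E_i,\qquad J\subseteq\{1,\dots,N\},
\]
are projections onto mutually orthogonal subspaces, and they sum to the identity.

We say that $f$ has \emph{degree at most $q$} if it is a sum of functions that each depend on at most $q$ of the variables. Multiplication by $X$ or $X^\top$ raises the degree by at most one. Since $D_i$ annihilates any function that does not depend on $Z_i$, such an $f$ has $P_Jf=0$ for $|J|>q$. Consequently
\begin{equation}\label{eq:degree}
\sum_i\norm{D_if}_2^2=\sum_J|J|\,\norm{P_Jf}_2^2\le q\norm{f}_2^2.
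\end{equation}

An operator on scalar functions \emph{acts on the $i$th variable} if it is a product of $E_i$, $D_i$ and multiplications by entries of $Z_i$. Its adjoint is then of the same kind. Operators $\Phi,\Psi$ acting on different variables commute, and so
\begin{equation}\label{eq:swap}
\ip{\Phi u,\Psi v}=\ip{\Psi^*\Phi u,v}=\ip{\Phi\Psi^*u,v}=\ip{\Psi^*u,\Phi^*v}.
\end{equation}

\section{Analysis of Oblivious Sparse Embeddings}

Here is the precise form of Theorem \ref{t:intro}.

\begin{theorem}[Sparse OSEs]\label{t:main}
There is an absolute constant $c$ with the following property. Let $S$ have one of the distributions in Definition \ref{def:models}, let $0<\delta<1$, and put $Y=SU/\sqrt{pm}$ and $L=\log(ed/\delta)$.
\begin{enumerate}
\item[(a)] If $0<\varepsilon\le1$, $m\ge cd/\varepsilon^2$ and $pm\ge cL^\nu/\varepsilon^2$, then with probability at least $1-\delta$,
\[
1-\varepsilon\le s_{\min}(Y)\le s_{\max}(Y)\le1+\varepsilon.
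\]
\item[(b)] If $0<\theta\le3$, $m\ge(1+\theta)d$ and $pm\ge cL^\nu/\theta^{2\nu+2}$, then with probability at least $1-\delta$,
\[
\theta/17\le s_{\min}(Y)\le s_{\max}(Y)\le3,\qquad\text{and hence}\qquad\kappa(Y)\le51/\theta.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:compare}
Theorem 3.4 of \cite{cddr} derives the conclusion of (a) from
\[
m\ge c'\max(d,\log(4/\delta))/\varepsilon^2,\qquad pm>c'\log^4(d/\delta)/\varepsilon^6,
\]
and derives $\kappa(Y)=O(1/\theta)$ for $\theta<3$ from
\[
m\ge\max\big((1+\theta)d,\ c'\log(4/\delta)/\theta^2\big),\qquad pm>c'\log^4(d/\delta)/\theta^6.
\]
For $\delta<1/3$, as in Definition \ref{def:ose}, we have $1\le L\le2\log(d/\delta)$. So these hypotheses imply ours when $c'$ is large. A bound on $\varepsilon$ is implicit in that statement, since once $pm<(1+\varepsilon)^{-2}$ a single non-zero entry can violate the conclusion. Applying (a) with $\varepsilon/2$ gives the interval in Definition \ref{def:ose}.
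\end{remark}

\subsection{Embedding low-degree random vectors}

In this subsection, $f$ is an $\R^d$-valued random vector of degree at most $q$, where $q\ge1$. We identify a random matrix with the operator of multiplication by it. As $Z_i$ is centered, $E_iZ_iE_i=0$, so $D_iZ_iD_i=Z_i-Z_iE_i-E_iZ_i$. Summing over $i$ gives
\[
X=C+A+B,\qquad C=\sum_iZ_iE_i,\quad A=\sum_iE_iZ_i,\quad B=\sum_iD_iZ_iD_i.
\]
The cross terms in $\norm{Cf}_2^2$ will be expressed through the random $m\times d\times d$ arrays
\[
M_i(r,a,b)=E_i[Z_i(r,a)f_b],\qquad M=\sum_iM_i.
\]

\begin{lemma}[Bessel Bound]\label{l:bessel}
Both $\norm{M}_2^2$ and $\sum_i\norm{M_i}_2^2$ are at most $pq\norm{f}_2^2$.
\end{lemma}

\begin{proof}
Fix an index $b$ and a point $z=(z_1,\dots,z_N)$ of the sample space. Define
\[
h_i=f_b(z_1,\dots,z_{i-1},Z_i,z_{i+1},\dots,z_N)-(E_if_b)(z).
\]
This is a centered function of $Z_i$ alone, and $\E h_i^2$ is the value of $E_i[(D_if_b)^2]$ at $z$. By independence and centering, the value of $M_i(r,a,b)$ at $z$ is $\E[Z_i(r,a)h_i]=\E[X(r,a)h_i]$.

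By (P2), the variables $X(r,a)/\sqrt p$ are orthonormal. For any set $K$ of indices, Bessel's inequality therefore gives, at the point $z$,
\[
\sum_{r,a}\Big(\sum_{i\in K}M_i(r,a,b)\Big)^2\le p\,\E\Big(\sum_{i\in K}h_i\Big)^2=p\sum_{i\in K}\E h_i^2.
\]
Summing over $b$ and averaging over $z$, we get $\norm{\sum_{i\in K}M_i}_2^2\le p\sum_{i\in K}\norm{D_if}_2^2$. Now take $K$ to be the whole index set, or each singleton in turn, and use \eqref{eq:degree}.
\end{proof}

\begin{lemma}[Near-Isometry]\label{l:C}
We have $(pm-3q)\norm{f}_2^2\le\norm{Cf}_2^2\le p(m+2q)\norm{f}_2^2$.
\end{lemma}

\begin{proof}
Expand $\norm{Cf}_2^2=\sum_{i,j}\ip{Z_iE_if,Z_jE_jf}$.

For the terms $i=j$, let $V_i=\E Z_i^\top Z_i$. Then $0\preceq V_i\preceq I$ and $\sum_iV_i=\E X^\top X=pmI$. Since $E_if$ is independent of $Z_i$, and the deterministic matrix $V_i$ commutes with $E_i$,
\[
\norm{Z_iE_if}_2^2=\ip{E_if,V_iE_if}=\ip{f,V_if}-\ip{D_if,V_iD_if}.
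\]
By \eqref{eq:degree}, the sum of these terms lies between $(pm-q)\norm{f}_2^2$ and $pm\norm{f}_2^2$.

For $i\ne j$, apply \eqref{eq:swap} with $\Phi=Z_i(r,a)E_i$ and $\Psi=Z_j(r,b)E_j$:
\[
\ip{Z_iE_if,Z_jE_jf}=\sum_{r,a,b}\ip{Z_i(r,a)E_if_a,\,Z_j(r,b)E_jf_b}=\sum_{r,a,b}\ip{M_j(r,b,a),\,M_i(r,a,b)}.
\]
The last sum is $\ip{M_i,M_j^\flat}$, where $\flat$ exchanges the last two indices of an array and so preserves its norm. Hence the terms $i\ne j$ add up to $\ip{M,M^\flat}-\sum_i\ip{M_i,M_i^\flat}$. By Cauchy--Schwarz and Lemma \ref{l:bessel}, this has absolute value at most $2pq\norm{f}_2^2$. The claim follows because $p\le1$.
\end{proof}

\begin{lemma}[Low-Degree Embedding]\label{l:embed}
We have $\norm{Af}_2\le\sqrt{p(d+2q)}\,\norm{f}_2$ and $\norm{Bf}_2\le q^{\nu/2}\norm{f}_2$. Consequently,
\begin{equation}\label{eq:embed}
\big|\norm{Yf}_2-\norm{f}_2\big|\le\left(\sqrt{\frac dm}+5\sqrt{\frac{q^\nu}{pm}}\right)\norm{f}_2.
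\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{l:C} used only (P1) and (P2), and no relation between $m$ and $d$. It therefore applies to $X^\top$, whose operator $C$ is $\sum_iZ_i^\top E_i=A^*$. The vector $g=Af$ has degree at most $q$, because $E_iZ_i$ never makes a function depend on a new variable. Thus
\[
\norm{g}_2^2=\ip{A^*g,f}\le\sqrt{p(d+2q)}\,\norm{g}_2\norm{f}_2,
\]
which is the bound on $A$.

Next, $D_iZ_iD_iP_J$ vanishes for $i\notin J$. For $i\in J$ it equals $P_JZ_iP_J$, because the factors of $P_J$ other than $D_i$ commute with $Z_i$. Hence
\begin{equation}\label{eq:B}
Bf=\sum_{|J|\le q}P_J(X_JP_Jf).
\end{equation}
The terms are orthogonal, so (P3) gives $\norm{Bf}_2^2\le q^\nu\sum_J\norm{P_Jf}_2^2=q^\nu\norm{f}_2^2$.

Finally, Lemma \ref{l:C} shows that $\norm{Cf}_2$ is within $\sqrt{3q}\,\norm{f}_2$ of $\sqrt{pm}\,\norm{f}_2$. By the triangle inequality,
\[
\big|\norm{Xf}_2-\sqrt{pm}\,\norm{f}_2\big|\le\big(\sqrt{3q}+\sqrt{pd}+\sqrt{2q}+q^{\nu/2}\big)\norm{f}_2.
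\]
Dividing by $\sqrt{pm}$ gives \eqref{eq:embed}.
\end{proof}

\subsection{Proof of Theorem \ref{t:intro}}

The power method turns \eqref{eq:embed} into a bound on the singular values.

\begin{lemma}[From Low Degree to All Vectors]\label{l:power}
Let $q\ge2$ be even and $0<\rho\le1$. Suppose that $\big|\norm{Yf}_2-\norm{f}_2\big|\le\rho\norm{f}_2$ for every $f$ of degree at most $q$. Then, with probability at least $1-\delta$,
\[
\norm{Y^\top Y-(1+\rho^2)I}\le2\rho\lambda,\qquad\text{where }\lambda=(d/\delta)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $T=Y^\top Y-(1+\rho^2)I$. Squaring the bounds $(1-\rho)\norm{f}_2\le\norm{Yf}_2\le(1+\rho)\norm{f}_2$ gives $|\ip{f,Tf}|\le2\rho\norm{f}_2^2$. Since $T$ is symmetric, polarization yields $|\ip{g,Tf}|\le2\rho\norm{f}_2\norm{g}_2$ for all $f,g$ of degree at most $q$.

For a coordinate vector $e_a$, the vector $T^je_a$ has degree at most $2j$. Taking $f=T^{j-1}e_a$ and $g=T^je_a$, we get $\norm{T^je_a}_2\le2\rho\norm{T^{j-1}e_a}_2$ for $1\le j\le q/2$. Therefore
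\[
\E\norm{T}^q\le\E\tr T^q=\sum_{a=1}^d\norm{T^{q/2}e_a}_2^2\le d(2\rho)^q,
\]
and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a) Take $q=2\lceil L\rceil\le4L$ and $\rho=\varepsilon/5$, so that $\lambda\le\sqrt e<2$. For $c$ large, each of the two terms in the parentheses in \eqref{eq:embed} is at most $\varepsilon/10$. Lemma \ref{l:power} then gives, with probability at least $1-\delta$,
\[
\norm{Y^\top Y-I}\le\rho^2+4\rho\le\varepsilon.
\]
This suffices because $|\sigma-1|\le|\sigma^2-1|$ for $\sigma\ge0$.

(b) Take $q=2\lceil600L/\theta^2\rceil=O(L/\theta^2)$ and $\rho=1-\theta/12$, so that $\lambda\le e^{\theta^2/1200}\le1+\theta^2/600$. By convexity on $[0,3]$, we have $\sqrt{d/m}\le(1+\theta)^{-1/2}\le1-\theta/6$. For $c$ large, we also have $5\sqrt{q^\nu/(pm)}\le\theta/12$. So Lemma \ref{l:power} applies, and with probability at least $1-\delta$,
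\begin{align*}
s_{\min}(Y)^2&\ge(1-\rho)^2-2\rho(\lambda-1)\ge\frac{\theta^2}{144}-\frac{\theta^2}{300}\ge\Big(\frac{\theta}{17}\Big)^2,\\
s_{\max}(Y)^2&\le(1+\rho)^2+2\rho(\lambda-1)\le4+\frac{\theta^2}{300}\le9.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Since (P1) implies (P3) with $\nu=2$, the theorem holds with $\nu=2$ for every sum satisfying (P1) and (P2) with $p\le1$. Moreover, $\E\tr T^q$ involves at most $2q$ summands at a time, so $2q$-wise independence of the summands is enough.
\end{remark}

\section{Analysis of OSNAP at the Conjectured Sparsity}

This section proves Theorem \ref{t:intro-nn} and is not needed for Theorem \ref{t:main}. The improvement comes from the fact that, for OSNAP, $Cf$ and $Bf$ are nearly orthogonal.

\begin{theorem}[Heidary \cite{heidary}]\label{t:nn}
For the OSNAP-IND-COL distribution, the conclusion of Theorem \ref{t:main}(a) holds when $m\ge c(d+\log(1/\delta))/\varepsilon^2$ and $pm\ge cL/\varepsilon$, for an absolute constant $c$.
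\end{theorem}

\begin{proof}
Let $f$ have degree at most $q$ and $\norm{f}_2=1$. Expand $\ip{Cf,Bf}=\sum_{i,j}\ip{Z_iE_if,D_jZ_jD_jf}$. Each $Z_i$ has the form $\pm e_ru^\top$, where $u^\top$ is a fixed row of $U$. So $Z_i^\top Z_i=uu^\top$ is deterministic. As $D_iZ_iE_i=Z_iE_i$, the terms with $i=j$ equal $\ip{E_if,uu^\top D_if}=0$.

For $i\ne j$, identity \eqref{eq:swap} with $\Phi=Z_i(r,a)E_i$ and $\Psi=D_jZ_j(r,b)D_j$ shows that the term equals $\ip{M_i,H_j^\flat}$, where
\[
H_j(r,a,b)=D_j[Z_j(r,a)D_jf_b].
\]
Since $|Z_j|\le1$, we have $\sum_j\norm{H_j}_2^2\le\sum_j\norm{D_jf}_2^2\le q$. As in \eqref{eq:B}, the array $H=\sum_jH_j$ equals $\sum_{|J|\le q}P_J(X_J\otimes P_Jf)$, so \eqref{eq:frob} gives $\norm{H}_2^2\le q$. By Cauchy--Schwarz and Lemma \ref{l:bessel},
\[
|\ip{Cf,Bf}|=\Big|\ip{M,H^\flat}-\sum_i\ip{M_i,H_i^\flat}\Big|\le2\sqrt p\,q\le2q.
\]
Together with Lemmas \ref{l:C} and \ref{l:embed}, this yields $\big|\norm{(C+B)f}_2^2-pm\big|\le3q+q+4q=8q$. Thus $\norm{(C+B)f}_2$ is within $8q/\sqrt{pm}$ of $\sqrt{pm}$. Adding $Af$ and dividing by $\sqrt{pm}$, we obtain
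\[
\big|\norm{Yf}_2-1\big|\le\frac{8q}{pm}+\sqrt{\frac{d+2q}{m}}.
\]
Take $q=2\lceil L\rceil$ and note that $L\le d+\log(1/\delta)$. For $c$ large, the right side is at most $\varepsilon/5$, and we conclude as in the proof of Theorem \ref{t:main}(a).
\end{proof}

\end{document}
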